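\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\QP}{QP}
\DeclareMathOperator{\tr}{tr}

\title[Quantum permanents with small blocks]{The van der Waerden inequality\\ for quantum permanents with small blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gurvits conjectured that the quantum permanent of a separable doubly stochastic operator on $\CC^n\otimes\CC^n$ is at least $n!/n^n$. This is known when the operator is diagonal in one tensor factor, where it is the van der Waerden inequality for mixed discriminants. We prove the conjecture when the operator is block diagonal in one factor, with blocks of size at most $\max\{2,c(\log n)^{1/28}\}$ for an absolute constant $c>0$. The result follows from a sharp inequality for the inner product of two stable polynomials, one of which is arbitrary. The conjecture for larger blocks is not settled here.
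\end{abstract}
\maketitle

\section{Introduction}
The \emph{quantum permanent} of a separable operator
$\rho=\sum_{i=1}^m\alpha_i\,u_iu_i^*\otimes v_iv_i^*$,
where $\alpha_i>0$ and $u_i,v_i$ are unit vectors in $\CC^n$, is the number
$$
\QP(\rho)=\sum_{|S|=n}\ |\det(u_i:i\in S)|^2\,|\det(v_i:i\in S)|^2\prod_{i\in S}\alpha_i .
$$
It was introduced by Gurvits \cite{Gu04}, and it does not depend on the chosen decomposition of $\rho$. The operator is \emph{doubly stochastic} if $\sum_i\alpha_iu_iu_i^*=\sum_i\alpha_iv_iv_i^*=I$. If all $u_i$ and $v_i$ are coordinate vectors, then $\QP(\rho)$ is the permanent of a nonnegative matrix. If only the $v_i$ are, then it is the mixed discriminant of $n$ positive semidefinite matrices.

Gurvits \cite[Conjecture~6.1]{Gu06} conjectured that every separable doubly stochastic operator satisfies
\begin{equation}\label{conj}
\QP(\rho)\geq\gamma_n:=\frac{n!}{n^n},
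\end{equation}
which is the value at $\rho=\frac1n I\otimes I$. For permanents this is van der Waerden's conjecture, proved by Egorychev \cite{Eg} and Falikman \cite{Fa}. For mixed discriminants it is a theorem of Gurvits \cite{Gu06}, who later found a short proof by stable polynomials \cite{Gu08}. That proof applies to the inner product of a stable polynomial with a product of linear forms, and it removes the linear forms one at a time. For two arbitrary stable polynomials there are inequalities of Anari and Oveis Gharan \cite{AO}, see also Straszak and Vishnoi \cite{SV}. They give $\QP(\rho)\geq e^{-n}$, which misses \eqref{conj} by a factor of about $\sqrt{2\pi n}$. Gurvits and Leake \cite[Section~1.4]{GL} recently listed \eqref{conj} as open.

We prove \eqref{conj} whenever $\CC^n$ is an orthogonal sum of subspaces of dimension at most $b$, each $v_i$ lies in one of them, and
$$
b\leq2\qquad\text{or}\qquad n\geq\exp(Cb^{28}).
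$$
Here $C$ is an absolute constant, and there is no further condition on the $u_i$. In the second case $\frac1nI\otimes I$ is the only minimizer (Corollary~\ref{quantum}). The underlying inequalities, Theorems~\ref{quad} and~\ref{main}, allow any stable polynomial in place of the determinant formed from the $u_i$. We do not prove \eqref{conj} for all separable operators.

We follow \cite{Gu08} in removing one factor at a time with a stability preserving differential operator. For nonlinear factors we can make this step sharp only while the remaining degree is large, so the last steps may lose a constant factor. The main point is to win this constant back. We show that in degree $n$ either the pair is so weakly correlated that a convergent expansion proves the inequality, or some factor can be removed with a surplus of order $1/n$. The proof then ends because the harmonic series diverges.

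\section{Stable polynomials and capacity}\label{secstab}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. Let $\St_n$ be the set of homogeneous stable polynomials of degree $n$ with nonnegative coefficients, in any number of variables. Products and quotients of vectors are taken coordinatewise, $\one$ is the all ones vector, and $|\alpha|=\sum_i\alpha_i$. We need the following standard facts, see \cite{BB,Ga,LS,Wa}.
\begin{itemize}
\item[(S1)] Products, partial derivatives, polarizations, real specializations, limits of bounded degree, and affine substitutions with nonnegative coefficients send stable polynomials to stable polynomials or to zero.
\item[(S2)] If $f$ is stable, then $\partial_if/f$ has nonpositive imaginary part when all variables lie in the upper half-plane. If $f$ is also real, then $\partial_if\,\partial_jf\geq f\,\partial_i\partial_jf$ at all real points, for all $i$ and $j$.
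\item[(S3)] If $f$ and $g$ are stable, then $g(-\partial)f$ is stable or zero.
\item[(S4)] If $p\in\St_n$, then $p^{1/n}$ is concave on the nonnegative orthant, and $t\mapsto p(\one+tw)$ is real-rooted for every real vector $w$.
\end{itemize}

For a positive vector $\alpha$ put $(x,y)=\sum_i\alpha_ix_iy_i$. For $f=\sum_\nu f_\nu x^\nu$ and $g=\sum_\nu g_\nu x^\nu$ put
$$
\langle f,g\rangle_\alpha=\sum_\nu\frac{\nu!}{\alpha^\nu}f_\nu g_\nu=\big(g(\partial/\alpha)f\big)(0),
\qquad
\cpc_\alpha(f)=\inf_{x>0}\frac{f(x)}{x^\alpha}.
$$
When only some of the variables are present, $\alpha$ is restricted to them. Suppose that $f$ has nonnegative coefficients. We say that $f$ has \emph{marginals} $\alpha$ if $f(\one)=1$ and $\nabla f(\one)=\alpha$. In that case $f(x)\geq x^\alpha$ for $x>0$, by the inequality of arithmetic and geometric means. For a positive vector $X$ we write $f^X(x)=f(Xx)/f(X)$.

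A pair $p,q\in\St_n$ is \emph{balanced} if $p$ and $q$ have the same positive marginals $\alpha$. Then $|\alpha|=n$, and our aim is the inequality $\langle p,q\rangle_\alpha\geq\gamma_n$. We use two known bounds.

\begin{theorem}[Gurvits, \cite{Gu08}]\label{gur}
If $h\in\St_n$ has $n$ variables, then $\partial_1\cdots\partial_nh\geq\gamma_n\cpc_\one(h)$.
\end{theorem}

Let $\DD_\alpha=\sum_i\alpha_i^{-1}\partial_{x_i}\partial_{y_i}$. Then $\langle f,g\rangle_\alpha$ is the value of $e^{\DD_\alpha}f(x)g(y)$ at the origin.

\begin{theorem}[Anari and Oveis Gharan, \cite{AO}]\label{ao}
If $R(x,y)$ has nonnegative coefficients and $R(x,-y)$ is stable, then
$$
(e^{\DD_\alpha}R)(0,0)\geq e^{-|\alpha|}\inf_{x,y>0}\frac{R(x,y)}{(xy)^\alpha}.
$$
In particular $\langle f,g\rangle_\alpha\geq e^{-|\alpha|}\cpc_\alpha(f)\cpc_\alpha(g)$ for stable $f$ and $g$ with nonnegative coefficients.
\end{theorem}

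\begin{proof}
We recall their argument, since we need it when $R$ is not a product. If $R$ is multiaffine and $0<\beta_i<1$ for all $i$, then
\begin{equation}\label{ma}
\prod_i\Big(1+\frac{\partial_{x_i}\partial_{y_i}}{\beta_i}\Big)R\,\Big|_{x=y=0}\geq\prod_i(1-\beta_i)^{1-\beta_i}\inf_{x,y>0}\frac{R(x,y)}{(xy)^\beta}.
\end{equation}
By (S1), (S3) and induction it is enough to check this for $R=a+bx+cy+dxy$, where $bc\leq ad$ by (S2). Increasing $a$ and $d$ arbitrarily little, and then increasing $b$ and $c$, we may assume that $bc=ad>0$. Now $R$ factors, and the right hand side is $(a/(1-\beta))^{1-\beta}(d/\beta^2)^\beta\leq a+d/\beta$.

In general, polarize each variable into $L$ variables and give the copies of $x_i$ and $y_i$ the exponent $\alpha_i/L$. The infimum is unchanged, by symmetry and convexity in logarithmic coordinates. Apply \eqref{ma} and let $L\to\infty$.
\end{proof}

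Call $p\in\St_n$ \emph{full} if every monomial of degree $n$ has a positive coefficient in $p$. The next lemma is a form of matrix and operator scaling, compare \cite{Gu04}.

\begin{lemma}\label{scale}
Let $p\in\St_n$ be full, and let $q\in\St_n$ have positive marginals $\alpha$. There are $X,Y>0$ such that $p^X,q^Y$ is a balanced pair with marginals $\beta=\alpha XY$. Moreover
\begin{equation}\label{scaleeq}
\langle p,q\rangle_\alpha=p(X)q(Y)\langle p^X,q^Y\rangle_\beta,\qquad p(X)\geq p(\one/Y),\qquad q(Y)\geq q(\one/X).
\end{equation}
In particular $p(X)q(Y)\geq\cpc_\alpha(p)$.
\end{lemma}

\begin{proof}
The function $y\mapsto q(y)\max_{x\geq0,\,x\neq0}p(x)/(x,y)^n$ is continuous on the positive orthant and homogeneous of degree zero. On the set $\min_iy_i=1$ it is at least a positive constant times $\max_iy_i$, since $p$ is full and every variable occurs in $q$. Hence it has a minimizer $Y$.

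Let $M$ be the set where $p$ attains its maximum on $\{x\geq0:(x,Y)=n\}$. It is compact, and it is convex by (S4). The logarithm of our function has the one-sided derivative
$$
\max_{x\in M}\sum_i\big(\partial_i\log q(Y)-\alpha_ix_i\big)w_i
$$
at $Y$ in the direction $w$, and this is nonnegative for all $w$. By separation there is an $X\in M$ with $\nabla\log q(Y)=\alpha X$. So $X$ is positive, and its maximality gives $\nabla\log p(X)=\alpha Y$. Thus both $p^X$ and $q^Y$ have marginals $\alpha XY$.

The identity in \eqref{scaleeq} is immediate from the definitions. The two inequalities are the tangent bounds for the concave functions $\log p$ at $X$ and $\log q$ at $Y$. Finally $p(\one/Y)q(Y)\geq\cpc_\alpha(p)Y^{-\alpha}Y^\alpha$.
\end{proof}

We say that $q\in\St_n$ has \emph{complexity at most $d$} if it is a product of polynomials from $\St_1\cup\dots\cup\St_d$, each of which can be written as a polynomial in at most $d$ real linear forms. This property passes from $q$ to $q^Y$. When $q(\one)=1$ we always normalize its factors to have the value $1$ at $\one$.

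\section{Weakly correlated pairs}
Let $f$ be a stable polynomial with nonnegative coefficients and positive marginals $\alpha$. By (S2) we may define $c_{ij}(f)\in[0,1]$, also for $i=j$, by
$$
\partial_i\partial_jf(\one)=\alpha_i\alpha_j\big(1-c_{ij}(f)^2\big).
$$

Let $p,q\in\St_n$ be a balanced pair, and define an operator $P$ by $(Pw)_i=\sum_j\alpha_jc_{ij}(p)^2w_j$. It is self-adjoint for $(\cdot,\cdot)$, and $P\one=\one$ by Euler's identity. By (S4) we may write $p(\one+tw)=\prod_{a=1}^n(1+t\lambda_a)$ with real $\lambda_a$. Differentiating the logarithm gives
\begin{equation}\label{power}
\sum_a\lambda_a=(w,\one),\qquad\sum_a\lambda_a^2=(Pw,w)=:\|w\|^2 .
\end{equation}
Hence $P$ is positive semidefinite and $\|\cdot\|$ is a seminorm. Define $Q$ in the same way from $q$. Both operators preserve $V=\{w:(w,\one)=0\}$. The \emph{correlation} of the pair is
$$
H(p,q)=\tr(PQ|_V)=\sum_{i,j}\alpha_i\alpha_j\,c_{ij}(p)^2c_{ij}(q)^2-1\ \geq0 .
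$$

For $w\in V$ write $p(s\one+w)=\sum_js^{n-j}p_{[j]}(w)$, and likewise for $q$. Then $p_{[0]}=1$, $p_{[1]}=0$ and $p_{[2]}(w)=-\|w\|^2/2$. In orthonormal coordinates for $(\cdot,\cdot)$ the pairing $\langle\cdot,\cdot\rangle_\alpha$ is the usual apolar inner product, and $\sqrt n\,s$ may be taken as one of the coordinates. Therefore
\begin{equation}\label{expand}
\frac{\langle p,q\rangle_\alpha}{\gamma_n}=\sum_{j=0}^n\omega_j\langle p_{[j]},q_{[j]}\rangle_\alpha,\qquad\omega_j=\frac{n^j(n-j)!}{n!}.
\end{equation}
Here $1\leq\omega_j\leq e^j$, since $n!/(n-j)!\geq(n!)^{j/n}$. The terms with $j=0,1,2$ are $1$, $0$ and $\omega_2H(p,q)/2$.

Marcus and Newman \cite{MN} showed that the constant matrix is a local minimum of the permanent among doubly stochastic matrices. We need a statement of this kind in a neighborhood whose size does not depend on $n$. The estimate for $p_{[j]}$ below is the classical bound of Sz\'asz type; see \cite{HN} for related bounds and their use for permanents. Put
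$$
A=8e^6d^2,\qquad\varepsilon=\frac1{64A^3}.
$$

\begin{proposition}\label{local}
Let $p,q\in\St_n$ be a balanced pair, where $q$ has complexity at most $d$. If $H=H(p,q)\leq\varepsilon$, then $\langle p,q\rangle_\alpha\geq(1+H/4)\gamma_n$. If $H=0$, then $\langle p,q\rangle_\alpha=\gamma_n$.
\end{proposition}

\begin{proof}
We use the polarization identity
\begin{equation}\label{pol}
\partial_{w_1}\cdots\partial_{w_j}h=2^{-j}\sum_{s\in\{\pm1\}^j}s_1\cdots s_j\,h(s_1w_1+\dots+s_jw_j)
\end{equation}
for forms $h$ of degree $j$. Since $|1+z|\leq\exp(\operatorname{Re}z+|z|^2/2)$, we get $|p(\one+tw)|\leq\exp(|t|^2\|w\|^2/2)$ for $w\in V$ and $t\in\CC$ from \eqref{power}. By Cauchy's estimate $|p_{[j]}(w)|\leq(e/j)^{j/2}\|w\|^j$. So \eqref{pol} and multilinearity give
\begin{equation}\label{pj}
|\partial_{w_1}\cdots\partial_{w_j}p_{[j]}|\leq(ej)^{j/2}\|w_1\|\cdots\|w_j\|,\qquad w_1,\dots,w_j\in V.
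\end{equation}
For a form $h$ of degree $j$ on $V$, let $N(h)$ be the infimum of $\sum\|w_1\|\cdots\|w_j\|$ over all ways of writing $h=\sum(w_1,\cdot)\cdots(w_j,\cdot)$ with vectors from $V$. Then $N$ is subadditive and submultiplicative. By \eqref{pj},
\begin{equation}\label{dual}
|\langle p_{[j]},h\rangle_\alpha|\leq(ej)^{j/2}N(h).
\end{equation}

Let $q=\prod_Bq_B$ be the given factorization, and fix a factor. Write
$$
q_B(\one+tw)=\prod_a(1+t\mu_a)=\sum_lt^le_{B,l}(w),
$$
with at most $d$ real numbers $\mu_a$. The quadratic form $w\mapsto\sum_a\mu_a^2$ has rank at most $d$. On $V$ it is therefore $\sum_r\xi_r^2$, where $\xi_r=(g_r,w)$ for at most $d$ linearly independent vectors $g_r\in V$. Put $H_B=\sum_r\|g_r\|^2$. The quadratic forms of the different factors add up to $(Qw,w)$, so $\sum_BH_B=H$.

On $V$ we have $|e_{B,l}|\leq(\sum_a|\mu_a|)^l/l!\leq(d\sum_r\xi_r^2)^{l/2}/l!$. A polynomial that is bounded on an affine space is constant on it, so $e_{B,l}$ is a form in the $\xi_r$. By \eqref{pol} the entries of its symmetric coefficient tensor are at most $e^ld^{l/2}/l!$ in absolute value. Since $\sum_r\|g_r\|\leq\sqrt{dH_B}$, it follows that
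$$
N(e_{B,l})\leq\tau_B^l/l!,\qquad\tau_B=ed\sqrt{H_B}.
$$
Hence the power series $q_B(\one+w)\exp(-e_{B,1}(w))$ has no linear part, and its part of degree $l$ has $N\leq(2\tau_B)^l/l!$. The product of these series over all $B$ is $q(\one+w)$, because $\sum_Be_{B,1}(w)=(w,\one)=0$. Using $e^u-u\leq e^{u^2}$ we obtain
$$
N(q_{[j]})z^j\leq\prod_B\big(e^{2\tau_Bz}-2\tau_Bz\big)\leq\exp(4e^2d^2Hz^2),\qquad z>0 .
$$
Optimizing in $z$ gives $N(q_{[j]})\leq(8e^3d^2H/j)^{j/2}$. By \eqref{dual} the $j$th term of \eqref{expand} is at most $(AH)^{j/2}$ in absolute value. For $H\leq\varepsilon$ the sum of these bounds over $j\geq3$ is at most $2(AH)^{3/2}\leq H/4$, and both claims follow.
\end{proof}

\begin{remark}\label{reduce}
We will make two reductions for a balanced pair with a given factorization $q=\prod_Bq_B$.

First, the factors may be assumed to have disjoint sets of variables. Introduce a variable $x_{iB}$ whenever $\alpha_{iB}=\partial_iq_B(\one)$ is positive. Replace $x_i$ by $x_{iB}$ in $q_B$, and by $\sum_B\alpha_{iB}x_{iB}/\alpha_i$ in $p$. The new pair is balanced with marginals $(\alpha_{iB})$. The operator $\partial_{iB}/\alpha_{iB}$ acts on the new $p$ as $\partial_i/\alpha_i$ acts on the old one, so the inner product and the correlation are unchanged. We then identify $B$ with the set of variables of $q_B$ and call it a \emph{block}.

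Second, $p$ is the limit as $\delta\to0^+$ of the polynomials $p\big((1-\delta)x+\delta(x,\one)\one/n\big)$. These are full and have marginals $\alpha$.
\end{remark}

In degree two \eqref{expand} reads $\langle p,q\rangle_\alpha=(1+H)\gamma_2$, however large $H$ is. This is enough to deal with quadratic factors in any number of variables.

\begin{theorem}\label{quad}
Let $p,q\in\St_n$ be a balanced pair, where $q$ is a product of polynomials from $\St_1\cup\St_2$. Then $\langle p,q\rangle_\alpha\geq\gamma_n$.
\end{theorem}

\begin{proof}
By Remark~\ref{reduce} we may assume that the blocks are disjoint and that $p$ is full. Let $q=q_Bq'$ with $q_B$ quadratic. Let $h$ be obtained from $q'(\partial/\alpha)p$ by setting the variables outside $B$ to zero. Then $h\in\St_2$ is full, by (S1) and (S3). Apply Lemma~\ref{scale} to $h$ and $q_B$, and put $\ell(y)=\frac12q_B(Y)^{1/2}(X,y)$. This is the tangent of the concave function $q_B^{1/2}$ at $Y$, so $\ell^2\geq q_B$ on the positive orthant. Also
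$$
\langle p,\ell^2q'\rangle_\alpha=\langle h,\ell^2\rangle_\alpha=\gamma_2h(X)q_B(Y)\leq\langle h,q_B\rangle_\alpha=\langle p,q\rangle_\alpha .
$$
We did not use the marginals of $q'$, so all quadratic factors may be replaced in turn. This gives $q^*=\prod_{a=1}^n(w_a,\cdot)$ with nonnegative vectors $w_a$, such that $q^*\geq q$ on the positive orthant and $\langle p,q^*\rangle_\alpha\leq\langle p,q\rangle_\alpha$.

Let $W=\sum_at_aw_a$, so that $\langle p,q^*\rangle_\alpha=\partial_{t_1}\cdots\partial_{t_n}p(W)$. For $t>0$ the vector $W$ is positive, and the $n$ numbers $t_a(w_a,\one/W)$ have sum $n$. Hence
$$
1\geq t_1\cdots t_n\,q^*(\one/W)\geq t_1\cdots t_n\,W^{-\alpha}.
$$
Thus $p(W)\geq W^\alpha\geq t_1\cdots t_n$, and Theorem~\ref{gur} applies.
\end{proof}

\section{External fields}
Removing a factor moves the point at which the capacity is attained. We therefore have to compare $p$ with $p^X$. The next lemma does so in terms of $\log(p(X)/X^\alpha)$, with no dependence on the degree or on the number of variables.

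\begin{lemma}\label{field}
Let $p\in\St_n$ have positive marginals $\alpha$, let $X>0$, and let $\alpha'$ be the marginals of $p^X$. Put $\kappa=\log(p(X)/X^\alpha)$. Then
$$
\sum_i\big(\sqrt{\alpha_i}-\sqrt{\alpha_i'}\big)^2\leq\kappa,
$$
and for every set $B$ of variables,
$$
\sum_{i,j\in B}\alpha_i\alpha_j\big(c_{ij}(p)-c_{ij}(p^X)\big)^2\leq16\kappa\sum_{i\in B}\alpha_i .
$$
\end{lemma}

\begin{proof}
The polynomial $t\mapsto p(X+t\one)$ is monic and has only negative zeros. Let $-\lambda$, $\lambda\in\Lambda$, be the distinct ones. A real rational function that vanishes at infinity and has nonpositive imaginary part in the upper half-plane has simple real poles with nonnegative residues. So by (S2),
$$
\frac{\partial_ip}{p}(X+t\one)=\sum_{\lambda\in\Lambda}\frac{m_i(\lambda)}{t+\lambda},\qquad m_i(\lambda)\geq0 .
$$
Summing over $i$ shows that $\sum_im_i(\lambda)$ is the multiplicity of $-\lambda$. Define vectors $a_i,a_i'$ in the Euclidean space $\RR^\Lambda$ by
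$$
a_i(\lambda)=\sqrt{m_i(\lambda)},\qquad a_i'(\lambda)=\sqrt{m_i(\lambda)X_i/\lambda}.
$$
Letting $t\to\infty$ and $t=0$ gives $\|a_i\|_2^2=\alpha_i$ and $\|a_i'\|_2^2=\alpha_i'$. Since $(1-\sqrt u)^2\leq u-1-\log u$ for $u>0$,
\begin{equation}\label{hell}
\sum_i\|a_i-a_i'\|_2^2\leq\sum_{i,\lambda}m_i(\lambda)\Big(\frac{X_i}\lambda-1-\log\frac{X_i}\lambda\Big)=|\alpha'|-|\alpha|+\log\frac{p(X)}{X^\alpha}=\kappa .
\end{equation}
This proves the first claim.

Fix $i$ and $j$, and consider the rational function
$$
\Delta(t)=\Big(\frac{\partial_ip}{p}\cdot\frac{\partial_jp}{p}-\frac{\partial_ip}{p}\cdot\frac{\partial_j\partial_ip}{\partial_ip}\Big)(X+t\one).
$$
It equals $-\partial_i\partial_j\log p$ along the line, so its poles are among the $-\lambda$ and it is $O(t^{-2})$ at infinity. It is nonnegative on $\RR$ by (S2). All four quotients have simple poles with nonnegative residues. Hence the pole of $\Delta$ at $-\lambda$ has order at most two, and the coefficient of $(t+\lambda)^{-2}$ is at most $m_i(\lambda)m_j(\lambda)$.

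The nonnegative polynomial $\Delta(t)\prod_\lambda(t+\lambda)^2$ equals $|g(t)|^2$ on $\RR$, for a complex polynomial $g$ of degree less than $|\Lambda|$. Expanding $g(t)/\prod_\lambda(t+\lambda)$ in partial fractions we find
$$
\Delta(t)=\Big|\sum_\lambda\frac{\theta_\lambda a_i(\lambda)a_j(\lambda)}{t+\lambda}\Big|^2,\qquad|\theta_\lambda|\leq1 .
$$
Let $\hat a_i$ and $\hat a_i'$ be the unit vectors in the directions of $a_i$ and $a_i'$. Letting $t\to\infty$ and $t=0$ once more gives
$$
c_{ij}(p)=\Big|\sum_\lambda\theta_\lambda\hat a_i(\lambda)\hat a_j(\lambda)\Big|,\qquad
c_{ij}(p^X)=\Big|\sum_\lambda\theta_\lambda\hat a_i'(\lambda)\hat a_j'(\lambda)\Big| .
$$
By the Cauchy--Schwarz inequality these differ by at most $\delta_i+\delta_j$, where $\delta_i=\|\hat a_i-\hat a_i'\|_2$. Now $\sqrt{\alpha_i}\,\delta_i\leq2\|a_i-a_i'\|_2$, so $\sum_i\alpha_i\delta_i^2\leq4\kappa$ by \eqref{hell}. The second claim follows.
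\end{proof}

As a first application we improve Theorem~\ref{ao} for strongly correlated polynomials. We begin with the case of small marginals.

\begin{lemma}\label{small}
There are absolute constants $b_0\in(0,1)$ and $C_0>0$ with the following property. Let $F$ and $G$ be stable polynomials with nonnegative coefficients and common positive marginals $\beta$, where $b=|\beta|\leq b_0$. Put $T_0=\sum_{i,j}\beta_i\beta_jc_{ij}(F)^2c_{ij}(G)^2$. Then for every $w>0$,
$$
\sum_\nu\frac{\nu!}{\beta^\nu}F_\nu G_\nu w^\nu\geq w^\beta\exp\Big(-b+\frac{T_0}2-C_0b^3\Big).
$$
\end{lemma}

\begin{proof}
Applying (S2) to $F$ and to its derivatives gives $F_{ij}:=\partial_i\partial_jF(\one)\leq\beta_i\beta_j$ and $\partial_i\partial_j\partial_lF(\one)\leq\beta_i\beta_j\beta_l$. The coefficients are nonnegative, so these bounds hold on the whole unit cube. Taylor's formula at $\one$ gives
\begin{gather*}
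F(0)=1-b+\tfrac12\textstyle\sum_{i,j}F_{ij}+O(b^3),\\
\partial_iF(0)=\beta_i-\textstyle\sum_jF_{ij}+O(\beta_ib^2),\qquad
\partial_i\partial_jF(0)=F_{ij}+O(\beta_i\beta_jb),
\end{gather*}
with absolute constants, and similarly for $G$. Keep only the terms with $|\nu|\leq2$ in our sum, and multiply it by $e^b$. The result is $a_\emptyset+\sum_ia_iw_i+\sum_{i,j}a_{ij}w_iw_j$, where
$$
a_\emptyset=e^bF(0)G(0),\qquad a_i=\frac{e^b\partial_iF(0)\partial_iG(0)}{\beta_i},\qquad
a_{ij}=\frac{e^b\partial_i\partial_jF(0)\partial_i\partial_jG(0)}{2\beta_i\beta_j}.
$$
The expansions show that $a_\emptyset=1-b+O(b^2)$, $a_i=\beta_i(1+O(b))$ and $a_{ij}=O(\beta_i\beta_j)$. They also show that the sum of all these coefficients is
$$
e^b\Big(1-b+\frac{b^2}2+\sum_{i,j}\frac{(\beta_i\beta_j-F_{ij})(\beta_i\beta_j-G_{ij})}{2\beta_i\beta_j}+O(b^3)\Big)=1+\frac{T_0}2+O(b^3).
$$

Let $\pi_{ij}=a_{ij}$ and $\pi_i=\beta_i-2\sum_ja_{ij}$, and choose $\pi_\emptyset$ so that the sum of all the $\pi$ is one. For small $b$ this is a probability distribution on the terms, and the mean of the exponent of $w$ is $\beta$. Also $a_i-\pi_i=O(\beta_ib)$ and $a_\emptyset-\pi_\emptyset=O(b^2)$. By the weighted inequality of arithmetic and geometric means, the truncated sum is at least $w^\beta\exp\big(\sum\pi\log(a/\pi)\big)$, where vanishing terms are left out. Finally
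$$
\sum\pi\log\frac a\pi\geq\sum(a-\pi)-\sum\frac{(a-\pi)^2}a=\frac{T_0}2+O(b^3),
$$
since $\log u\geq1-1/u$.
\end{proof}

\begin{proposition}\label{strict}
There is an absolute constant $c_1>0$ such that the following holds with $\sigma=c_1\varepsilon^3/d^6$. Let $g\in\St_k$ have positive marginals $\alpha$, where $k\leq d$. Let $n>k$, let $p(x,x_0)\in\St_n$ have marginals $(\alpha,n-k)$, and put $f(x)=p(x,1)$. If
$$
\sum_{i,j}\alpha_i\alpha_jc_{ij}(f)^2c_{ij}(g)^2\geq\varepsilon,
$$
then $\langle f,g\rangle_\alpha\geq e^{-k+\sigma}$.
\end{proposition}

\begin{proof}
Let $t=c_0\varepsilon/d^3$, where $c_0=\min\{b_0,1/8,1/(16C_0)\}$, and let $\sigma=t^2\varepsilon/16$. Then
$$
tk\leq b_0,\qquad C_0(tk)^3\leq\sigma,\qquad2\sigma\leq\varepsilon/(256d).
$$
Let $R(x,y)$ be the value of $e^{t\DD_\alpha}f(x)g(y)$ at the point $((1-t)x,(1-t)y)$. The polynomial $R(x,-y)$ is stable by (S1) and (S3), because $1-cuv$ is stable for $c\geq0$. Also $\langle f,g\rangle_\alpha=(e^{\DD_{(1-t)\alpha}}R)(0,0)$. By Theorem~\ref{ao} it is enough to prove that
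\begin{equation}\label{goal}
R(x,y)\geq e^{-tk+\sigma}(xy)^{(1-t)\alpha},\qquad x,y>0 .
\end{equation}

Fix $x$ and $y$. Then $R(x,y)=\langle F,G\rangle_{t\alpha}$, where $F(z)=f((1-t)x+tz)$ and $G(z)=g((1-t)y+tz)$. Both polynomials have positive constant and linear coefficients, and $|t\alpha|<1$. So $\cpc_{t\alpha}(F)$ and $\cpc_{t\alpha}(G)$ are attained, say at $z$ and $z'$, and $F^z$ and $G^{z'}$ have marginals $t\alpha$. Put
$$
X=(1-t)x+tz,\quad Y=(1-t)y+tz',\quad\kappa_1=\log\frac{f(X)}{X^\alpha},\quad\kappa_2=\log\frac{g(Y)}{Y^\alpha}.
$$
Then $\kappa_1,\kappa_2\geq0$, and $X\geq x^{1-t}z^t$ and $Y\geq y^{1-t}(z')^t$ coordinatewise. The chain rule gives $c_{ij}(F^z)=c_{ij}(f^X)$ and $c_{ij}(G^{z'})=c_{ij}(g^Y)$. Lemma~\ref{small}, for $F^z$, $G^{z'}$ and $w=\one/(zz')$, now yields
$$
\frac{R(x,y)}{(xy)^{(1-t)\alpha}}\geq\exp\Big(-tk+\kappa_1+\kappa_2+\frac{t^2T'}2-\sigma\Big),
$$
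where $T'=\sum_{i,j}\alpha_i\alpha_jc_{ij}(f^X)^2c_{ij}(g^Y)^2$.

If $\kappa_1+\kappa_2\geq2\sigma$, then \eqref{goal} follows. Otherwise apply Lemma~\ref{field} to $p$ at $(X,1)$ and to $g$ at $Y$. Since all $c_{ij}$ lie in $[0,1]$, the triangle inequality gives
$$
\sqrt{T'}\geq\sqrt\varepsilon-4\sqrt{k\kappa_1}-4\sqrt{k\kappa_2}\geq\sqrt\varepsilon/2 .
$$
Hence $t^2T'/2\geq2\sigma$, and \eqref{goal} follows in this case too.
\end{proof}

\section{Removing a factor}
Put $n_1=\lceil4d/\sigma\rceil$ and $\eta=(\varepsilon/39)^2$. Then $2d\leq n_1=O(d^{25})$ and $1/\eta=O(d^{12})$.

Let $p,q\in\St_n$ be a balanced pair with $n\geq n_1$, where $p$ is full and $q=\prod_Bq_B$ has complexity at most $d$ and disjoint blocks. For a block $B$ with $\deg q_B=k$, let $y$ denote the variables outside $B$ and define
$$
p_B(y)=\langle p(\cdot,y),q_B\rangle_\alpha .
$$
By (S1) and (S3) this is a full polynomial in $\St_{n-k}$, and
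\begin{equation}\label{remove}
\langle p,q\rangle_\alpha=\langle p_B,q/q_B\rangle_\alpha .
\end{equation}
Define the \emph{surplus} $s_B$ of the block by $\gamma_{n-k}\cpc_\alpha(p_B)=e^{s_B}\gamma_n$.

\begin{proposition}\label{step}
If $H(p,q)>\varepsilon$, then $s_B\geq\eta/n$ for some block $B$.
\end{proposition}

\begin{proof}
Suppose that $s_B<\eta/n$ for all blocks. We have $c_{ij}(q)=0$ when $i$ and $j$ lie in different blocks, so
\begin{equation}\label{sumT}
1+H(p,q)=\sum_BT_B,\qquad T_B=\sum_{i,j\in B}\alpha_i\alpha_jc_{ij}(p)^2c_{ij}(q_B)^2 .
\end{equation}
Fix a block $B$ of degree $k$. We will bound $T_B$.

Since $p_B$ is full, its capacity is attained at some $y>0$. Consider the polynomials
$$
\hat p(x,x_0)=p(x,x_0y),\qquad\hat q(x,x_0)=q_B(x)x_0^{n-k}
$$
in the variables of $B$ and one new variable. The first is full, and the second has marginals $\hat\alpha=(\alpha|_B,n-k)$. Moreover $\langle\hat p,\hat q\rangle_{\hat\alpha}=\gamma_{n-k}p_B(y)$. Lemma~\ref{scale} gives a balanced pair $\tilde p=\hat p^X$, $\tilde q=\hat q^Y$ with marginals $\beta$, where necessarily $\beta_0=n-k$, and
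\begin{equation}\label{split}
e^{s_B}=\frac{\hat p(X)\hat q(Y)}{y^\alpha}\cdot\frac{\langle\tilde p,\tilde q\rangle_\beta}{\gamma_n}.
\end{equation}
Let $Z=(X|_B,X_0y)$, and let $\kappa\geq0$ be the larger of
$$
\log\frac{p(Z)}{Z^\alpha}=\log\frac{\hat p(X)}{X^{\hat\alpha}y^\alpha}
\qquad\text{and}\qquad
\log\frac{q_B(Y|_B)}{(Y|_B)^\alpha}=\log\frac{\hat q(Y)}{Y^{\hat\alpha}} .
$$
By \eqref{scaleeq} we have $\hat q(Y)\geq\hat q(\one/X)\geq X^{-\hat\alpha}$ and $\hat p(X)\geq\hat p(\one/Y)\geq Y^{-\hat\alpha}y^\alpha$. Hence the first factor in \eqref{split} is at least $e^\kappa$.

Put $\tilde H=H(\tilde p,\tilde q)$, and
$$
\tilde T=\sum_{i,j\in B}\beta_i\beta_jc_{ij}(\tilde p)^2c_{ij}(\tilde q)^2,\qquad
v=\sum_{i,j\in B}\beta_i\beta_jc_{ij}(\tilde p)^2 .
$$
We have $c_{00}(\tilde q)^2=1/(n-k)$ and $c_{0i}(\tilde q)=0$ for $i\in B$. The relation $P\one=\one$ for $\tilde p$ then gives $v\leq k$ and
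$$
\tilde H=\tilde T+(n-k)c_{00}(\tilde p)^2-1=\tilde T-\frac{k-v}{n-k}.
$$
Also $v\geq k^2/n$, by \eqref{power} for the indicator vector of $B$ and the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{HT}
\tilde H\leq\tilde T\leq\tilde H+k/n .
\end{equation}

Suppose that $\tilde H>\varepsilon$. By \eqref{HT}, Proposition~\ref{strict} applies to $f=\tilde p(\cdot,1)$ and $g=\tilde q(\cdot,1)$, and
$$
\langle\tilde p,\tilde q\rangle_\beta=\gamma_{n-k}\langle f,g\rangle_\beta\geq\gamma_{n-k}e^{-k+\sigma}.
$$
Since
\begin{equation}\label{gam}
\gamma_l/\gamma_{l-1}=(1-1/l)^{l-1}\leq e^{-1+1/l},
\end{equation}
we get $s_B\geq\sigma-2d/n\geq2d/n$, contrary to our assumption. So $\tilde H\leq\varepsilon$. The polynomial $\tilde q$ has complexity at most $d$, so by Proposition~\ref{local} the second factor in \eqref{split} is at least $e^{\tilde H/8}$. Consequently
$$
\kappa\leq\eta/n,\qquad\tilde T\leq(k+8\eta)/n .
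$$

It remains to pass from $\tilde T$ to $T_B$. For indices in $B$, the marginals and the numbers $c_{ij}$ of $\tilde p$ are those of $p^Z$, and those of $\tilde q$ are those of $(q_B)^{Y|_B}$. Both $\alpha$ and $\beta$ have sum $k$ on $B$. Now $\sqrt{T_B}$ is the Euclidean norm of the array
$$
\big(\sqrt{\alpha_i\alpha_j}\;c_{ij}(p)\,c_{ij}(q_B)\big)_{i,j\in B}.
$$
Replace $c_{ij}(p)$ by $c_{ij}(\tilde p)$, then $c_{ij}(q_B)$ by $c_{ij}(\tilde q)$, and then $\alpha$ by $\beta$. By Lemma~\ref{field} these three steps move the array by at most $4\sqrt{k\kappa}$, $4\sqrt{k\kappa}$ and $2\sqrt{k\kappa}$. Therefore
$$
\sqrt{T_B}\leq\sqrt{\tilde T}+10\sqrt{k\kappa}\leq(1+13\sqrt\eta)\sqrt{k/n}.
$$
The degrees of the blocks add up to $n$. So \eqref{sumT} gives $1+H(p,q)\leq(1+\varepsilon/3)^2\leq1+\varepsilon$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $d\geq1$ and $n\geq\exp(Cd^{14})$. If $p,q\in\St_n$ is a balanced pair and $q$ has complexity at most $d$, then
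$$
\langle p,q\rangle_\alpha\geq\frac{n!}{n^n},
$$
with equality if and only if $H(p,q)=0$.
\end{theorem}

\begin{proof}
For $n\geq1$ let $L_n$ be the least nonnegative number such that $\langle p,q\rangle_\alpha\geq e^{-L_n}\gamma_n$ for all balanced pairs in $\St_n$ with $q$ of complexity at most $d$. By Theorem~\ref{ao} and \eqref{gam},
$$
L_n\leq\log(e^n\gamma_n)\leq1+\log n .
$$
By Lemma~\ref{scale} we have $\langle p,q\rangle_\alpha\geq e^{-L_n}\gamma_n\cpc_\alpha(p)$ for such $q$ and every full $p\in\St_n$, whatever its marginals.

Let $n\geq n_1$. If $H(p,q)\leq\varepsilon$, then Proposition~\ref{local} applies. If $H(p,q)>\varepsilon$, then we claim that
\begin{equation}\label{rec}
\langle p,q\rangle_\alpha\geq\gamma_n\exp\Big(\frac\eta n-\max_{1\leq k\leq d}L_{n-k}\Big).
\end{equation}
By Remark~\ref{reduce} and continuity we may assume that the blocks are disjoint and that $p$ is full. Then \eqref{rec} follows from Proposition~\ref{step}, from \eqref{remove}, and from the capacity bound just stated in degree $n-k$.

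Hence if $n\geq n_1$ and $L_n>0$, there is a $k\in\{1,\dots,d\}$ with $L_{n-k}\geq L_n+\eta/n$. Repeating this gives a sequence $n=m_0>m_1>\dots>m_s\geq1$, with steps of size at most $d$, in which only the last term is smaller than $n_1$. For each integer $l$ with $n_1+d\leq l\leq n$ there is a $j<s$ with $l-d<m_j\leq l$. Therefore
$$
1+\log n_1\geq L_{m_s}\geq\eta\sum_{j<s}\frac1{m_j}\geq\frac\eta d\log\frac n{n_1+d}.
$$
This forces $\log n=O(d^{14})$. So for a suitable $C$ and $n\geq\exp(Cd^{14})$ we have $n\geq n_1$ and $L_{n-1}=\dots=L_{n-d}=0$. The theorem now follows from \eqref{rec} and Proposition~\ref{local}.
\end{proof}

An arbitrary additional factor costs little if its degree is small compared to $n$.

\begin{corollary}\label{part}
Let $p,q\in\St_n$ be a balanced pair, where $q=q_0q_1$ with $q_0\in\St_{n-k}$, and $q_1\in\St_k$ has complexity at most $d$. If $k\geq\exp(Cd^{14})$, then $\langle p,q\rangle_\alpha\geq\sqrt{k/n}\;\gamma_n$.
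\end{corollary}

\begin{proof}
By Remark~\ref{reduce} we may assume that $p$ is full and that $q_0$ and $q_1$ have disjoint sets of variables. Theorem~\ref{ao} shows that $p'(y)=\langle p(\cdot,y),q_0\rangle_\alpha$ has capacity at least $e^{k-n}$. By Lemma~\ref{scale} and Theorem~\ref{main} we get $\langle p,q\rangle_\alpha=\langle p',q_1\rangle_\alpha\geq e^{k-n}\gamma_k$. The Stirling sequence $e^n\gamma_n/\sqrt n$ is decreasing, which gives the claim.
\end{proof}

\section{Quantum permanents}
We say that an operator $\rho$ on $\CC^n\otimes\CC^n$ has \emph{blocks of size at most $b$} if it commutes with $I\otimes\Pi_1,\dots,I\otimes\Pi_r$, for some orthogonal projections $\Pi_j$ of rank at most $b$ with sum $I$. The case $b=1$ is that of mixed discriminants. The two tensor factors may of course be exchanged.

\begin{corollary}\label{quantum}
Let $\rho$ be a separable doubly stochastic operator on $\CC^n\otimes\CC^n$ with blocks of size at most $b$. If $b\leq2$ or $n\geq\exp(Cb^{28})$, then
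$$
\QP(\rho)\geq\frac{n!}{n^n}.
$$
In the second case equality holds if and only if $\rho=\frac1nI\otimes I$.
\end{corollary}

\begin{proof}
Since $\rho=\sum_j(I\otimes\Pi_j)\rho(I\otimes\Pi_j)$, there is a decomposition $\rho=\sum_i\alpha_iu_iu_i^*\otimes v_iv_i^*$ in which each $v_i$ lies in the range of some $\Pi_j$. The polynomials
$$
p(x)=\det\Big(\sum_i\alpha_ix_iu_iu_i^*\Big),\qquad q(x)=\det\Big(\sum_i\alpha_ix_iv_iv_i^*\Big)
$$
are stable, because a matrix with positive definite imaginary part is invertible. They form a balanced pair with marginals $\alpha$, and $\langle p,q\rangle_\alpha=\QP(\rho)$ by the Cauchy--Binet formula. The polynomial $q$ is a product of Hermitian determinants of size at most $b$, so it has complexity at most $b^2$. The inequality follows from Theorems~\ref{quad} and~\ref{main}.

Finally $c_{ij}(p)=|u_i^*u_j|$ and $c_{ij}(q)=|v_i^*v_j|$. Hence
$$
H(p,q)=\tr(\rho^2)-1=\tr\big((\rho-\tfrac1nI\otimes I)^2\big),
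$$
which gives the case of equality.
\end{proof}

The factorization of $q$ enters most seriously in \eqref{remove}. After a whole factor has been removed we are again left with an inner product of two stable polynomials. If only some of the variables of an irreducible $q$ are removed, what remains is a polynomial $R(x,y)$ as in Theorem~\ref{ao}, and for these we have no analog of Proposition~\ref{step}. The first case that our results leave open is the following.

\begin{question}
Does \eqref{conj} hold for every $n$ when $\rho$ has blocks of size at most three?
\end{question}

By Corollary~\ref{quantum} the answer is yes for all but finitely many $n$.

\end{document}
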